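\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\p}{\mathfrak p}
\newcommand{\Kg}{K_{\mathfrak{ge}}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[Class Field Towers in Congruence Function Fields]
{Hilbert Class Field Towers of Cyclic Extensions of Congruence Function Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the $l$--class field tower problem for every congruence function
field with one infinite prime, of degree one, that is fixed by an
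automorphism of prime order $l\geq 11$: the tower is infinite if and only if
the $l$--class group is not cyclic. First we treat automorphisms of prime
power order, and then chains of extensions that need not be Galois. As
applications we decide explicitly whether the tower is finite for Kummer,
Artin--Schreier and cyclic $p$--extensions of $\F_q(T)$ of prime power degree
at least $9$ in which the infinite prime and all other ramified primes are
fully ramified. Such a tower either stops at the genus field or never stops.
\end{abstract}

\maketitle

\section{Introduction}\label{S1}

The class field tower problem is due to Furtw\"angler. For a prime number $l$,
it asks whether the sequence obtained from a global field $K$ by repeatedly
taking Hilbert $l$--class fields becomes stationary. Let $d$ be the $l$--rank
of the class group of $K$. If $d\leq 1$, the tower stops after at most one
step. Golod and Shafarevich \cite{GS} showed that it is infinite when $d$ is
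large compared with the rank of the units. The difficulty lies between these
two ranges. For an imaginary quadratic field and odd $l$, Koch and Venkov
\cite{KV} proved that $d\geq 3$ forces an infinite tower, whereas Scholz and
Taussky \cite{ST} had found finite towers with $d=2$.

For congruence function fields the problem is stated with the Hilbert class
field of Rosen \cite{Ros}. Serre \cite{Ser} and Schoof \cite{Sch} applied the
method of Golod and Shafarevich to these fields. If the field of constants is
$\F_q$ and there is a single infinite prime, of degree one, the method gives
an infinite tower for $d\geq 5$, and for $d\geq 4$ when $l\nmid q-1$.

Lower bounds for $d$ come from genus theory. Peng \cite{Pen} found the genus
field $\Kg$ of a Kummer extension of $k=\F_q(T)$, and Hu and Li \cite{HL} that
of an Artin--Schreier extension. Maldonado--Ram\'irez, Rzedowski--Calder\'on
and Villa--Salvador \cite{MRV} described $\Kg$ for all finite abelian
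extensions of $k$ and gave generators in the case of cyclic $p$--extensions.
These results concern a part of the first step of the tower.

In this paper we decide the finiteness of the whole tower. Suppose that $K$ has
a single infinite prime, of degree one, fixed by an $\F_q$--automorphism of
prime order $l\geq 11$. We prove that
\[
\text{\em the $l$--class field tower of $K$ is infinite if and only if }
d\geq 2 .
\]
There is no condition on $q$, on the genus, or on the fixed field of the
automorphism, and $l$ may equal the characteristic $p$. In particular the
criterion applies to every Galois extension of $k$ of degree divisible by $l$
in which the infinite prime is fully ramified.

More precisely, Theorem \ref{T4.3} allows automorphisms of any order
$N=l^n\geq 9$, or $N=p=7$, provided that every ramified prime is fully
ramified. It also allows several infinite primes when $N$ is large. Theorem
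\ref{T4.6} deals with every $l$ and with extensions that need not be Galois.
In a chain of extensions of degrees divisible by $l$, fully ramified at
infinity, a non--cyclic $l$--class group forces an infinite tower six steps
later. If the ranks stay bounded along an infinite chain, the limit of the
Galois groups of the towers is a free pro--$l$ group. For cyclotomic
$\Z_l$--extensions of number fields, Ozaki has conjectured that a non--abelian
free group never occurs (see \cite[Section 4]{Fuj}).

The idea of using an automorphism to force relations into higher degree is
that of Koch and Venkov. We combine it with the freeness of finitely generated
kernels in pro--$l$ groups of deficiency one, which is due to Hillman and
Schmidt \cite{HS}; we include a proof of the case we need. The argument for
chains uses Stallings' link between second homology and central series
\cite{Sta}.

At the end we make the criterion explicit for Kummer, Artin--Schreier and
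cyclic $p$--extensions of $k$. The answer depends only on the number of
ramified primes and on one residue symbol. We do not treat extensions in which
the infinite prime splits, nor primes $l$ that do not divide the degree. The
criterion is false for $N=2,3$, and we leave open $N=4,5,8$ and $N=7\neq p$.

\section{The classical case}\label{S2}

For a pro--$l$ group $\Gamma$, let $\Phi(\Gamma)$ be its Frattini subgroup, let
$H^i(\Gamma):=H^i(\Gamma,\Z/l)$, and let $d(\Gamma):=\dim H^1(\Gamma)$ and
$r(\Gamma):=\dim H^2(\Gamma)$ be the minimal numbers of generators and
relations. Subgroups of profinite groups are understood to be closed. The
trivial group counts as cyclic.

Let $H$ be the free pro--$l$ group on $u_1,\ldots,u_d$. Then $\F_l[[H]]$ is the
ring of non--commutative power series in $U_i:=u_i-1$. Give each $U_i$ a
positive integral weight $w_i$. The \emph{weight} of a series is the least
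weight of its monomials. The sets
\[
H_j:=\{h\in H\mid h-1\text{ has weight at least }j\}
\]
are normal subgroups, with $[H_i,H_j]\subseteq H_{i+j}$ and
$H_j^l\subseteq H_{lj}$. We use the Golod--Shafarevich inequality in its
weighted form, due to Vinberg and Koch (see \cite[Sections 2--4]{Ers}).

\begin{theorem}\label{T2.1}
Let $R\subseteq H_e$ be generated by at most $r$ elements as a normal subgroup
of $H$. If $H/R$ is finite, then
\[
1-\sum_{i=1}^d x^{w_i}+rx^e>0\qquad\text{for all } 0<x<1 .
\]
\end{theorem}

Taking all $w_i=1$, we get $r(\Gamma)>d(\Gamma)^2/4$ for every nontrivial
finite $l$--group $\Gamma$.

\begin{example}\label{E2.2}
For an imaginary quadratic field with nontrivial $l$--class group and $l$ odd,
the group of the tower has $r\leq d$, so it is infinite if $d\geq 4$. Koch and
Venkov used complex conjugation to show that one may take $e=3$ when all
$w_i=1$. This settles $d=3$. It does not settle $d=2$, because $1-2x+2x^3$ is
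positive on $(0,1)$.
\end{example}

\section{Class field towers of function fields}\label{S3}

From now on $K$ is a congruence function field of characteristic $p$ with exact
field of constants $\F_q$, and $\bar K:=K\bar\F_q$. We set $\delta:=1$ if
$l\mid q-1$ and $\delta:=0$ otherwise.

\begin{definition}[cf. \cite{Ros}]\label{D3.1}
Let $S$ be a set of $s\geq 1$ primes of $K$ of degree one. The
\emph{$l$--class field tower} of $K$ relative to $S$ is the maximal unramified
pro--$l$ extension $M_S/K$ in which all primes of $S$ split completely. We
write $\Gamma_S(K):=\Gal(M_S/K)$.
\end{definition}

By class field theory, $\Gamma_S(K)^{\rm ab}$ is the $l$--part $A_S(K)$ of the
ideal class group of the ring of functions with no poles outside $S$. If
$A_S(K)$ is cyclic, then $\Gamma_S(K)$ has one generator, so it equals
$A_S(K)$ and is finite. When $S=\{\infty\}$ we omit $S$. In that case $A(K)$
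is the $l$--part of the group of divisor classes of degree zero, and $d(K)$
denotes its rank. Let
\[
V(K):=\{f\in K^{\ast}\mid \dv f\text{ is divisible by }l\}/(K^{\ast})^l .
\]
This is an extension of $A(K)[l]$ by $\F_q^{\ast}/(\F_q^{\ast})^l$, so
$\dim V(K)=d(K)+\delta$.

Let $L/K$ be a finite separable extension in which $\infty$ is fully ramified,
and write $\infty$ also for the prime above it. The tower of $K$ meets $L$ in
$K$, so restriction gives a surjection $\Gamma(L)\to\Gamma(K)$. Denote the
induced map on $H^2$ by $a\mapsto a_L$. The next lemma is a form of
Shafarevich's bound for the number of relations.

\begin{lemma}\label{L3.2}
There is a pairing $H^2(\Gamma(K))\times V(K)\to\Z/l$ with trivial kernel on
the left. For $L/K$ as above and $f\in V(K)$ we have
$\langle a_L,f\rangle=[L:K]\langle a,f\rangle$.
\end{lemma}

\begin{proof}
Let $X$ be the smooth projective curve of $K$. In flat cohomology
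$V(K)=H^1(X,\mu_l)$, and the cup product
\[
H^2(X,\Z/l)\times H^1(X,\mu_l)\longrightarrow H^3(X,\mathbb G_m)=\mathbb Q/\Z
\]
is perfect, also for $l=p$ \cite[II.3 and III.8]{Mil}. The last identification
comes from the degree map on the Picard group of $X_{\bar\F_q}$, so pulling
back to $L$ acts on $\mathbb Q/\Z$ as multiplication by $[L:K]$.

It remains to see that $H^2(\Gamma(K))\to H^2(X,\Z/l)$ is injective. Take a
class in the kernel and represent it by a central extension $\tilde\Gamma$ of
$\Gamma(K)$ by $\Z/l$. Since $H^2(\pi_1(X),\Z/l)$ injects into $H^2(X,\Z/l)$,
the map $\pi_1(X)\to\Gamma(K)$ lifts to $\tilde\Gamma$. The lift sends a
Frobenius element of $\infty$ into $\Z/l$. Since $\infty$ has degree one, we
can twist by a character of $\Gal(\bar\F_q/\F_q)$ so that this image is
trivial. Then the lift factors through $\Gamma(K)$, and the extension splits.
\end{proof}

Thus $r(\Gamma(K))\leq d(K)+\delta$. If $\infty\in S$, the group $\Gamma_S(K)$
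is obtained from $\Gamma(K)$ by adding $s-1$ relations. Hence, with
$d=d(\Gamma_S(K))$,
\begin{equation}\label{Eq3.1}
r(\Gamma_S(K))\leq d+s-1+\delta .
\end{equation}
By Theorem \ref{T2.1},
\begin{equation}\label{Eq3.2}
d<2+2\sqrt{s+\delta}\qquad\text{if $\Gamma_S(K)$ is finite.}
\end{equation}
For $s=1$ this says $d\leq 3+\delta$.

\section{General congruence function fields}\label{S4}

We begin with a lemma on groups.

\begin{lemma}\label{L4.1}
Let $N=l^n$. Let $G$ be the quotient of a free pro--$l$ group $F$ of rank $m$
by relations
\[
\rho_1,\ldots,\rho_{m-1},\qquad y_1^N,\ldots,y_b^N\qquad(b\geq1).
\]
Let $\chi\colon G\to\Z/N$ send every $y_i$ to a generator, and let
$\Gamma:=\ker\chi$. Assume that $d:=d(\Gamma)$ satisfies $2\leq d\leq N-2$.
Set $c:=d-1$ if $l$ is odd and $c:=d$ if $l=2$.

Then $\Gamma\cong H/R$, where $H$ is free on $d$ generators of weights
$c,c+1,\ldots,c+d-1$ and $R\subseteq H_{c+N-1}$.
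\end{lemma}

\begin{proof}
Lift $\chi$ to a homomorphism $\tilde\chi\colon F\to\Z_l$. Each
$\tilde\chi(y_i)$ is a unit. Replacing $y_i$ by a power with unit exponent, we
may assume $\tilde\chi(y_i)=1$ for all $i$. We have
$\tilde\chi(\rho_j)\in N\Z_l$. Multiplying $\rho_j$ by a power of $y_1^N$, we
may assume $\tilde\chi(\rho_j)=0$. Neither change affects $G$.

Let $F':=\ker\tilde\chi$, let $R'\subseteq F'$ be the normal subgroup of $F$
generated by the $\rho_j$, and let $H:=F'/R'$. Then $F/R'=H\rtimes\Z_l$, where
$\Z_l$ is generated by $y_1$. Let $\tau$ be conjugation by $y_1$ on $H$. In
$F/R'$ write $y_i=h_iy_1$ with $h_i\in H$. Then $y_i^N=\nu(h_i)y_1^N$, where
\[
\nu(h):=h\,\tau(h)\cdots\tau^{N-1}(h).
\]
It follows that $G=(H/R)\rtimes\Z/N$ and $\Gamma=H/R$, where $R$ is the
smallest $\tau$--stable normal subgroup of $H$ containing the elements
\begin{equation}\label{Eq4.1}
\tau^N(h)h^{-1}\quad(h\in H),\qquad \nu(h_i)\quad(1\leq i\leq b).
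\end{equation}

We first show that $H$ is free of rank $d$ (cf. \cite{HS}). Let
$\Lambda:=\F_l[[X]]$, with $1+X$ acting as conjugation by $y_1$. The group $F$
has a basis consisting of $y_1$ and $m-1$ elements of $F'$, so
$F'/\Phi(F')\cong\Lambda^{m-1}$. Thus $W:=H/\Phi(H)$ is a finitely generated
$\Lambda$--module. The elements (\ref{Eq4.1}) map to $X^Nh$ and $X^{N-1}h_i$
in $W$. Hence $W/X^{N-1}W$ is a quotient of $\Gamma/\Phi(\Gamma)$ and has
dimension at most $N-2$. Therefore $X^jW=X^{j+1}W$ for some $j\leq N-2$, and
$X^jW=0$ by Nakayama's lemma. Consequently $W\cong\Gamma/\Phi(\Gamma)$ has
dimension $d$.

Since $F'$ is free, there is an exact sequence of $\Lambda$--modules
\[
0\to H_2(H,\F_l)\to R'/(R')^l[R',F']\to\Lambda^{m-1}\to W\to0 .
\]
The second term is generated by the $m-1$ elements $\rho_j$. Since $W$ is
finite, their images in $\Lambda^{m-1}$ are linearly independent over
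$\Lambda$. So the middle map is injective, $H_2(H,\F_l)=0$, and $H$ is free of
rank $d$.

The action of $\tau$ on $W$ is unipotent. Choose a basis $u_1,\ldots,u_d$ of
$H$ such that
\[
\tau(u_i)u_i^{-1}\in\langle u_{i+1},\ldots,u_d\rangle\,\Phi(H),
\]
and set $w_i:=c+i-1$. The group $\Phi(H)$ is normally generated by the $u_i^l$
and the $[u_i,u_j]$ with $i<j$. These lie in $H_{lc}$ and $H_{2c+1}$
respectively. By the choice of $c$, and since $d\geq2$, both $lc$ and $2c+1$
are at least $c+d=w_d+1$. Hence $\tau(u_i)u_i^{-1}\in H_{w_i+1}$ for all $i$.
It follows that the linear operator $\tau-1$ on $\F_l[[H]]$ raises weights by
at least one. In particular every $H_j$ is $\tau$--stable.

Let $h\in H$. The series $h-1$ has weight at least $c$, so
\[
\tau^N(h)-h=(\tau-1)^N(h-1)
\]
has weight at least $c+N$. Next consider the linear operator
$\theta(a):=h\,\tau(a)$ on $\F_l[[H]]$. The operator
$\theta-1=(h-1)\tau+(\tau-1)$ also raises weights by at least one. Therefore
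\[
\nu(h)-1=(\theta^N-1)(1)=(\theta-1)^N(1)=(\theta-1)^{N-1}(h-1)
\]
has weight at least $c+N-1$. So all the elements (\ref{Eq4.1}) lie in
$H_{c+N-1}$, and hence so does $R$.
\end{proof}

\subsection{Fields with an automorphism of order $l^n$}\label{S4.1}

Let $C$ be a cyclic group of $\F_q$--automorphisms of $K$ of order $N=l^n>1$
which fixes each prime of $S=\{\infty_1,\ldots,\infty_s\}$, and let $E:=K^C$.
The primes of $S$ have degree one, so they are fully ramified in $K/E$. We
assume:
\begin{enumerate}
\item[(i)] every prime that ramifies in $K/E$ is fully ramified;
\item[(ii)] if $l\neq p$, some prime outside $S$ ramifies in $K/E$.
\end{enumerate}
Condition (i) is automatic if $N=l$. Condition (ii) is automatic if $s=1$.
Indeed, $\bar K=\bar E(\sqrt[N]{f})$ with $v_{\infty_1}(f)$ prime to $l$, and
$\dv f$ has degree zero.

\begin{proposition}\label{P4.2}
The group $G:=\Gal(M_S/E)$, with the restriction map
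$\chi\colon G\to C\cong\Z/N$, has a presentation of the form required in
Lemma {\rm\ref{L4.1}}.
\end{proposition}

\begin{proof}
Let $\Omega$ be the maximal unramified pro--$l$ extension of $\bar K$. It is
Galois over $E$. Set $\bar G:=\Gal(\Omega/\bar E)$ and
$\Pi:=\Gal(\Omega/\bar K)$. Let $b$ be the number of primes of $\bar E$ that
ramify in $\bar K$, the first $s$ of them being those below $S$. Choose a prime
of $\Omega$ above each of them and let $y_1,\ldots,y_b$ generate the inertia
groups. By (i), each $y_i$ has order $N$ and maps to a generator of $C$.

We claim that $\bar G$ has a presentation in which $y_1,\ldots,y_s$ are among
the free generators and the only relations are $y_1^N,\ldots,y_b^N$.

Suppose that $l\neq p$. The Galois group of the maximal pro--$l$ extension of
$\bar E$ unramified outside the $b$ primes is free of rank $2g_E+b-1$. Its
inertia groups are procyclic, and generators of inertia at any $b-1$ of these
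primes are independent modulo the Frattini subgroup \cite[XIII.2.12]{SGA}. The
group $\bar G$ is its quotient by the $N$--th powers of the inertia generators.
Since $s\leq b-1$ by (ii), the claim follows.

Suppose that $l=p$, and let $\gamma_E,\gamma_K$ be the $p$--ranks of the
Jacobians of $E$ and $K$. By Shafarevich's theorem, the Galois groups of the
maximal unramified pro--$p$ extensions of $\bar E$ and $\bar K$ are free of
ranks $\gamma_E$ and $\gamma_K$. The Deuring--Shafarevich formula gives
\[
\gamma_K=1+N(\gamma_E-1)+b(N-1)
\]
(see \cite[Section 1]{Cre} for both facts). The group $\bar G$ is generated by
$y_1,\ldots,y_b$ and $\gamma_E$ further elements. So it is a quotient of the
pro--$p$ completion $\hat\Delta$ of the free product $\Delta$ of $b$ copies of
$\Z/N$ and $\gamma_E$ copies of $\Z$. The kernel $\Delta_0$ of $\Delta\to C$
meets all conjugates of the finite factors trivially, so it is free. Its Euler
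characteristic is $N(b/N-b-\gamma_E+1)=1-\gamma_K$, so its rank is $\gamma_K$.
The closure of $\Delta_0$ in $\hat\Delta$ is thus generated by $\gamma_K$
elements, and it maps onto the free pro--$p$ group $\Pi$ of rank $\gamma_K$.
Such a map is an isomorphism. Hence $\hat\Delta\cong\bar G$, and the claim
holds in this case too. Let $m$ be the number of generators in the
presentation.

For $i\leq s$, the decomposition group in $\Gal(\Omega/E)$ of the chosen prime
above $\infty_i$ maps isomorphically onto
$\Gal(\bar K/E)=C\times\Gal(\bar\F_q/\F_q)$. Let $\varphi_i$ be its element
that corresponds to the Frobenius automorphism in the second factor. Then
$\varphi_i$ commutes with $y_i$, and $G$ is the quotient of
$\Gal(\Omega/E)=\bar G\rtimes\langle\varphi_1\rangle$ by the normal subgroup
generated by $\varphi_1,\ldots,\varphi_s$. Put
$a_i:=\varphi_i\varphi_1^{-1}\in\Pi$. Then $G$ is obtained from $\bar G$ by
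imposing the $s-1$ relations $a_2,\ldots,a_s$ and the $m$ relations
$\varphi_1z\varphi_1^{-1}z^{-1}$, where $z$ runs through the generators. Since
$\varphi_1y_i\varphi_1^{-1}=a_i^{-1}y_ia_i$, the relations with
$z=y_1,\ldots,y_s$ are redundant. This leaves $(s-1)+(m-s)=m-1$ relations
besides the $y_i^N$.
\end{proof}

Now suppose that $\Gamma:=\Gamma_S(K)=\ker\chi$ is finite and that
$d:=d(\Gamma)\geq2$. By (\ref{Eq3.2}), $d$ is bounded in terms of $s$. If
$N\geq d+2$, Lemma \ref{L4.1} gives a minimal presentation $\Gamma=H/R$. By
(\ref{Eq3.1}) and Theorem \ref{T2.1},
\begin{equation}\label{Eq4.2}
1-(x^c+x^{c+1}+\cdots+x^{c+d-1})+(d+s-1+\delta)\,x^{c+N-1}>0
\qquad(0<x<1).
\end{equation}
Since $d\geq2$, we can fix $x<1$ with $x^c+\cdots+x^{c+d-1}>1$. Then
(\ref{Eq4.2}) fails for large $N$. Hence $N$ is bounded in terms of $s$ alone.

Let $s=1$, so that $d\leq3+\delta$, and assume that $N\geq9$ or $N=p=7$. Then
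$N\geq d+2$. The left side of (\ref{Eq4.2}) decreases with $N$ and increases
with $\delta$. At $x=4/5$ its values in the extreme cases are, to two decimals,
\[
\begin{array}{l|ccc}
 & d=2 & d=3 & d=4\\ \hline
l\text{ odd},\ N=9,\ \delta=1 & -0.04 & -0.13 & -0.08\\
l=2,\ N=16,\ \delta=1 & -0.08 & -0.18 & -0.14\\
N=p=7,\ \delta=0 & -0.02 & -0.06 &
\end{array}
\]
Each of them contradicts (\ref{Eq4.2}). This establishes our main result.

\begin{theorem}\label{T4.3}
Let $K/\F_q$ be a congruence function field and let $S$ be a set of $s\geq1$
primes of degree one. Let $C$ be a cyclic group of $\F_q$--automorphisms of $K$
of order $N=l^n$ that fixes each prime of $S$ and satisfies {\rm(i)}. Assume
one of the following:
\begin{enumerate}
\item[(a)] $s=1$, and $N\geq9$ or $N=p=7$;
\item[(b)] {\rm(ii)} holds and $N\geq N_0(s)$, a constant depending only on $s$.
\end{enumerate}
Then the $l$--class field tower of $K$ relative to $S$ is infinite if and only
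if $A_S(K)$ is not cyclic. \hfill\qed
\end{theorem}

\begin{remark}\label{R4.4}
A lower bound on $N$ is necessary. For a field of genus one, $\Gamma(K)$ is
abelian and hence finite. The curve $y^2=T^3-T$ over $\F_3$ has class group
$(\Z/2)^2$, and $y^2+y=T^3$ over $\F_4$ has class group $(\Z/3)^2$. They have
automorphisms of orders $2$ and $3$ respectively that fix the point at
infinity.
\end{remark}

\subsection{Extensions that need not be Galois}\label{S4.2}

Here $l$ is any prime and $S=\{\infty\}$.

\begin{lemma}\label{L4.5}
Let $L/K$ be a finite separable extension of degree divisible by $l$ in which
$\infty$ is fully ramified, and assume that $d(L)=d(K)$. Write
$\Gamma(L)=H/R_L$ with $H$ free of rank $d(L)$, and let $R_K$ be the kernel of
$H\to\Gamma(L)\to\Gamma(K)$. Then $R_L\subseteq R_K^l[R_K,H]$.
\end{lemma}

\begin{proof}
The map $V(K)\to V(L)$ is injective. Indeed, suppose that $f=h^l$ with $h\in L$
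represents an element of $V(K)$. If $l=p$, then $h\in K$ by separability. If
$l\neq p$, then $\infty$ is both unramified and fully ramified in $K(h)/K$, so
again $h\in K$. The two spaces have the same dimension, so the map is
bijective. Since $l\mid[L:K]$, Lemma \ref{L3.2} shows that
$H^2(\Gamma(K))\to H^2(\Gamma(L))$ is zero. Both presentations are minimal, so
this map is dual to $R_L/R_L^l[R_L,H]\to R_K/R_K^l[R_K,H]$.
\end{proof}

Let $K_0\subset K_1\subset\cdots$ be a chain of finite separable extensions,
each of degree divisible by $l$, in which $\infty$ is fully ramified. The ranks
$d_i:=d(K_i)$ are non--decreasing. Give all generators weight one. The
relations of a minimal presentation lie in $H_2$. By Lemma \ref{L4.5}, if
$d_i=d_{i+j}$, those of $\Gamma(K_{i+j})$ lie in $H_{j+2}$.

Suppose that $d_0\geq2$ and that $\Gamma(K_6)$ is finite. Then $\Gamma(K_i)$
is finite and $d_i\leq4$ for all $i\leq6$. For $d=3,4$ we have
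$1-dx+(d+1)x^3\leq0$ at $x=1/2$. So, by Theorem \ref{T2.1}, each of the values
$3$ and $4$ occurs at most once among $d_0,\ldots,d_6$. Hence
$d_0=\cdots=d_4=2$, and $\Gamma(K_4)$ has at most three relations, all in
$H_6$. But $1-2x+3x^6<0$ at $x=2/3$, a contradiction.

Suppose instead that the chain is infinite and that $d_i=d$ for all
$i\geq i_0$. Choose a surjection from a free pro--$l$ group $H$ of rank $d$
onto $\varprojlim\Gamma(K_i)$. Its kernel lies in $H_{j+2}$ for every $j$, so
it is trivial. We obtain the following.

\begin{theorem}\label{T4.6}
Let $K_0\subset K_1\subset\cdots$ be a chain as above.
\begin{enumerate}
\item[(a)] If $A(K_0)$ is not cyclic, then $K_i$ has an infinite $l$--class
field tower for every $i\geq6$.
\item[(b)] If the chain is infinite and the ranks $d(K_i)$ are bounded, then
$\varprojlim\Gamma(K_i)$ is a free pro--$l$ group of rank $\max_i d(K_i)$.
\hfill\qed
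\end{enumerate}
\end{theorem}

\section{Applications}\label{S5}

Let $k=\F_q(T)$ and $R_T=\F_q[T]$, and let $\p_\infty$ be the pole of $T$. Let
$K/k$ be cyclic of degree $N=l^n$, with $N\geq9$ or $N=p=7$, and let $\sigma$
generate its Galois group. We assume that the ramified primes are $\p_\infty$
and the monic irreducible polynomials $P_1,\ldots,P_t$, and that all of them
are fully ramified. Let $\infty$ and $\p_i$ be the primes of $K$ above
$\p_\infty$ and $P_i$. Set $t':=t$ if $l=p$ and $t':=t-1$ if $l\neq p$.

The genus field $\Kg$ is the maximal abelian extension of $k$ contained in the
Hilbert class field of $K$. Since $R_T$ is principal,
$1+\sigma+\cdots+\sigma^{N-1}$ annihilates the ideal class group of $K$. Hence,
with $A:=A(K)$,
\[
\Gal(\Kg/K)\cong A/(\sigma-1)A .
\]
The following fact on ambiguous classes is standard.

\begin{lemma}\label{L5.1}
The group $A^\sigma$ is generated by the classes of $\p_1,\ldots,\p_t$ and is
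isomorphic to $(\Z/N)^{t'}$.
\end{lemma}

\begin{proof}
Let $\mathfrak a$ be an ideal whose class is invariant, so that
$\sigma\mathfrak a/\mathfrak a=(f)$. Comparing degrees, we see that $f$ is a
unit at $\infty$, and we normalize it by $f(\infty)=1$. The norm of $f$ is a
constant, equal to $1$ by evaluation at $\infty$. By Hilbert's Theorem 90,
$\mathfrak a$ is equivalent to an invariant ideal, that is, to a product of
powers of the $\p_i$ and an ideal coming from $R_T$.

We have $\p_i^N=(P_i)$. If $\prod\p_i^{a_i}=(y)$, then $\sigma y/y$ is an
$N$--th root of unity in $\F_q$. For $l=p$ this gives $y\in k$, so $N\mid a_i$
for all $i$. For $l\neq p$ we have $N\mid q-1$, since $\p_\infty$ is fully and
tamely ramified. Then $K=k(z)$ with $z^N$ a constant multiple of
$\prod P_i^{e_i}$ and $l\nmid e_i$, and $y\in z^jk$ for some $j$. So the
relations modulo $N$ are exactly the multiples of $(e_1,\ldots,e_t)$.
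\end{proof}

If $t'=0$, then $A=0$. If $t'\geq2$, then $A$ is not cyclic. Let $t'=1$, so
that $[\Kg:K]=|A^\sigma|=N$. If some $\p_i$ is inert in $\Kg/K$, its class
generates $A$ as a $\Z_l[\sigma]$--module by Nakayama's lemma. This class is
invariant, so $A=A^\sigma$ is cyclic of order $N$. Conversely, if $A$ is
cyclic, $\sigma$ acts on it as an integer $a\equiv1\bmod N$. Since $N>2$, we
have $1+a+\cdots+a^{N-1}\equiv N\bmod lN$. Thus $NA=0$ and $A=A^\sigma$. So $A$
is generated by the class of some $\p_i$, and this prime is inert in $\Kg/K$.
Theorem \ref{T4.3} now yields the following.

\begin{theorem}\label{T5.2}
The $l$--class field tower of $K$ is finite if and only if either $t'=0$, or
$t'=1$ and some $\p_i$ is inert in $\Kg/K$. When the tower is finite, it is
equal to $\Kg$. \hfill\qed
\end{theorem}

\subsection{Kummer extensions}\label{S5.1}

Let $N=l^n\geq9$ divide $q-1$. Let $K=k(\sqrt[N]{\gamma D})$, where
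$\gamma\in\F_q^{\ast}$, $D=P_1^{e_1}\cdots P_t^{e_t}$, $l\nmid e_i$ and
$l\nmid\deg D$.

Suppose that $t=2$ and let $B:=P_1^{\deg P_2}P_2^{-\deg P_1}$. The extension
$K(\sqrt[N]{B})/K$ is unramified and $\infty$ splits completely in it. Its
degree is $N$, because the exponent vectors of $D$ and $B$ have determinant
$-\deg D$. So it is $\Kg$ (compare \cite{Pen} and \cite[Theorem 5.2]{MRV}).
Since $\p_1^{e_1}\p_2^{e_2}$ is principal, $\p_2$ is inert in $\Kg$ if and only
if $\p_1$ is. This happens exactly when $B$ is not an $l$--th power in the
completion of $K$ at $\p_1$. Finally,
\[
B^{-e_1}(\gamma D)^{\deg P_2}=\gamma^{\deg P_2}P_2^{\deg D}
\]
is a unit at $\p_1$. This gives the following criterion.

\begin{theorem}\label{T5.3}
The $l$--class field tower of $k(\sqrt[N]{\gamma D})$ is trivial if $t=1$ and
infinite if $t\geq3$. If $t=2$, it is infinite if and only if
$\gamma^{\deg P_2}P_2^{\deg D}$ is an $l$--th power modulo $P_1$. \hfill\qed
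\end{theorem}

\begin{example}\label{E5.4}
Let $q=23$ and $a\in\F_{23}^{\ast}$. The field given by $y^{11}=T(T-a)$ has an
infinite $11$--class field tower if and only if $a=\pm1$.
\end{example}

Now let $l\neq p$ be arbitrary, with no condition on $q-1$. Let $D\in R_T$ have
degree prime to $l$, and let $K_n:=k(\sqrt[l^n]{D})$. These extensions are not
Galois for large $n$; the Frobenius eigenvalues in such chains are studied in
\cite{Asv}. Suppose that $P_1,P_2,P_3$ divide $D$ with exponents $e_i$ prime to
$l$. The classes of the primes $\p_i$ of $K_1$ above them are killed by $l$.
If $\prod\p_i^{a_i}=(y)$, then the divisor of $y$ is invariant under
$\Gal(\bar K_1/\bar k)$. So $y\in(\sqrt[l]{D})^j\,\bar k$ for some $j$, and
$a_i\equiv je_i\bmod l$. Hence $d(K_1)\geq2$, and Theorem \ref{T4.6} applies.

\begin{theorem}\label{T5.5}
Let $l\neq p$ and $l\nmid\deg D$. If at least three primes divide $D$ with
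exponent prime to $l$, then $k(\sqrt[l^n]{D})$ has an infinite $l$--class field
tower for every $n\geq7$. \hfill\qed
\end{theorem}

\subsection{Artin--Schreier extensions}\label{S5.2}

Let $p\geq7$ and let $K=k(y)$ be given in normal form by
\begin{equation}\label{Eq5.1}
y^p-y=\sum_{i=1}^t\frac{Q_i}{P_i^{e_i}}+f(T),
\end{equation}
where $P_i\nmid Q_i$, $p\nmid e_i$, $\deg Q_i<\deg P_i^{e_i}$, and $f\in R_T$
has positive degree prime to $p$. For a function $h$ without a pole at $P_i$,
let $\Tr_i(h)$ be the trace of $h\bmod P_i$ from $R_T/(P_i)$ to $\F_p$.

If $t=1$, then $\Kg=K(z)$ with $z^p-z=f(T)$ (see \cite{HL} and
\cite[Theorem 5.4]{MRV}). Thus $\p_1$ is inert in $\Kg/K$ exactly when
$\Tr_1(f)\neq0$, and Theorem \ref{T5.2} takes the following form.

\begin{theorem}\label{T5.6}
The $p$--class field tower of the field {\rm(\ref{Eq5.1})} is trivial if $t=0$
and infinite if $t\geq2$. If $t=1$, it is infinite if and only if
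$\Tr_1(f)=0$. \hfill\qed
\end{theorem}

\begin{example}\label{E5.7}
For $a\in\F_7$, the field of genus $6$ over $\F_7$ given by $y^7-y=1/T+T+a$ has
an infinite $7$--class field tower if and only if $a=0$.
\end{example}

\subsection{$p$--cyclic extensions}\label{S5.3}

Let $p$ be arbitrary and let $K=k(\vec y)$ be given by an equation in Witt
vectors of length $n$,
\begin{equation}\label{Eq5.2}
\vec y^{\,p}-\vec y=\vec\delta_1+\cdots+\vec\delta_t+\vec\mu ,
\end{equation}
in the normal form of \cite[Theorem 5.5]{MRV}. Thus the components of
$\vec\delta_i$ have poles at most at $P_i$, and those of $\vec\mu$ are
polynomials. Assume that the first components $\delta_{i1}$ and $\mu_1$ are not
constant. This means that all the $P_i$ and $\p_\infty$ are fully ramified. By
\cite[Theorem 5.7]{MRV},
\[
\Kg=k(\vec y_1,\ldots,\vec y_t,\vec z),\qquad
\vec y_i^{\,p}-\vec y_i=\vec\delta_i,\quad \vec z^{\,p}-\vec z=\vec\mu .
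\]
For $t=1$ we have $\Kg=K(\vec z)$. The prime $\p_1$ is inert in this field
exactly when $P_1$ is inert in $k(z_1)$, the first layer of $k(\vec z)$.
Theorem \ref{T5.2} therefore gives the following.

\begin{theorem}\label{T5.8}
Let $p^n\geq9$. The $p$--class field tower of the field {\rm(\ref{Eq5.2})} is
trivial if $t=0$ and infinite if $t\geq2$. If $t=1$, it is infinite if and only
if $\Tr_1(\mu_1)=0$. \hfill\qed
\end{theorem}

\begin{example}\label{E5.9}
Take Witt vectors of infinite length in (\ref{Eq5.2}). They define a
$\Z_p$--extension of $k$ with layers $K_n$. The action on
$\vec y_1,\ldots,\vec y_t$ identifies the Galois group of the genus field of
$K_n$ over $K_n$ with $(\Z/p^n)^t$. Modulo $p$, the Frobenius element of $\p_i$
is the $i$--th row of the R\'edei matrix
\[
m_{ij}=\Tr_i(\delta_{j1})\quad(j\neq i),\qquad
m_{ii}=-\Tr_i\Big(\mu_1+\sum_{j\neq i}\delta_{j1}\Big).
\]
The diagonal can be prescribed freely through the choice of $\mu_1$, so we may
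arrange that the matrix is invertible. Then Nakayama's lemma and Lemma
\ref{L5.1} give $A(K_n)=A(K_n)^\sigma\cong(\Z/p^n)^t$ for all large $n$. By
Theorem \ref{T4.6}, $\varprojlim\Gamma(K_n)$ is a free pro--$p$ group of rank
$t$. Hence the analogue of Ozaki's conjecture for geometric $\Z_p$--extensions
of $\F_q(T)$ fails for every $q$ and in every rank $t\geq2$.
\end{example}

\end{document}
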